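\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\de}{\,{\rm d}}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capacity}{cap}

\begin{document}

\title[A short proof for interior polar sets]{A short proof of the characterization of interior polar sets for the degenerate $p$-parabolic equation}
\author{Claude}
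\date{Autonomous unpublished manuscript}

\begin{abstract}
Avelin and Saari proved that the interior polar sets of the degenerate $p$-parabolic equation are exactly the compactly contained, capacitable Borel sets of zero nonlinear parabolic capacity. We derive both implications from one integration by parts formula for a pair of potentials. The argument works directly with the definition of the capacity. It uses no auxiliary capacity and no earlier capacity estimate.
\end{abstract}

\maketitle

\section{Introduction}

A basic test for a capacity is whether its null sets are the sets on which a supersolution can be infinite. For equations of $p$-Laplace type the Sobolev capacity passes this test, see \cite{HKM}. Here we consider the same question for
\begin{equation}\label{eq}
	\partial_t u-\dive(|\nabla u|^{p-2}\nabla u)=0,\qquad 2<p<\infty,
\end{equation}
in a cylinder $\Omega_\infty=\Omega\times(0,\infty)$. Kinnunen, Korte, Kuusi and Parviainen \cite{KKKP} associated with \eqref{eq} the \emph{nonlinear parabolic capacity}
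\begin{equation}\label{cap}
	\capacity(E,\Omega_\infty)=\sup\big\{\mu(\Omega_\infty):\ \supp\mu\subset E,\ 0\le u_\mu\le 1\big\}.
\end{equation}
The supremum runs over nonnegative Radon measures, and $u_\mu$ is a weak solution of \eqref{eq} with $\mu$ on the right-hand side and with zero initial and lateral values.

Avelin and Saari \cite[Theorems 3.5 and 3.6]{AS} showed that a Borel set $B\Subset\Omega_\infty$ is an interior polar set if and only if it is capacitable and has zero capacity. Their proof that polar sets are null combines the level set estimate of \cite{KKKP} with the classification of superparabolic functions in \cite{KuLiPa}. For the converse they pass to the variational capacity, whose comparability with \eqref{cap} is the main theorem of \cite{AKP} and goes through a third capacity, the energy capacity. They then use an estimate from \cite{AKP} for the obstacle problem in terms of a dual norm of the time derivative of the obstacle. Moring and Scheven \cite{MS} later extended the first implication to all $p>1$ and to all sufficiently integrable superparabolic functions. Their proof also rests on a comparison of capacities and on estimates from \cite{KKKP}.

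In this paper we prove the characterization without any of these tools. If $v$ and $w$ solve \eqref{eq} with sources $\mu_v$ and $\mu_w$ and with zero boundary values, we test each equation with the other function and add. The time derivatives cancel, and Young's inequality gives, formally,
\begin{equation}\label{formal}
	\int v\de\mu_w+\int w\de\mu_v\le \eps\int|\nabla v|^p\dz+C_\eps\int|\nabla w|^p\dz .
\end{equation}
Taking for $v$ a truncation of a superparabolic function shows that polar sets are null. Taking for $v$ the solution of an obstacle problem shows that null sets are polar. In both cases $w$ is a competitor in \eqref{cap}. From the theory of \eqref{eq} we need only the relation between superparabolic functions and supersolutions, the obstacle problem with a continuous obstacle, and the local boundedness estimate.

The individual devices have precedents. Testing the equation of one potential with another is a familiar technique in parabolic capacity theory, see \cite{P,KKKP,AKP}. The fact that a truncation at height $k$ has energy $O(k)$ and a source of bounded mass is used to estimate the variational capacity of level sets in \cite[Section 4]{Pe} and \cite{PPP}. Adding up cutoff functions of shrinking neighborhoods and solving an obstacle problem is the classical construction, followed also in \cite{AS}. Our contribution is the observation that \eqref{formal} alone supplies the estimates for both implications. In particular, the obstacles need no regularity beyond continuity.

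Section \ref{s.prelim} contains the definitions and the quoted results. In Section \ref{s.energy} we make \eqref{formal} rigorous, and in Section \ref{s.polar} we prove the characterization.

\section{Preliminaries}\label{s.prelim}

\subsection{Parabolic spaces}
As in \cite{KKKP,AKP}, on which \cite{AS} builds, $\Omega\subset\R^n$ is a bounded smooth domain. We write $z=(x,t)$, $\Omega_T=\Omega\times(0,T)$ and $A(\xi)=|\xi|^{p-2}\xi$. The gradient is taken in $x$ only, and integrals without an indicated domain are over $\Omega_\infty$. The parabolic boundary of a cylinder $Q=D\times(t_1,t_2)$ is $\partial_pQ=(\overline D\times\{t_1\})\cup(\partial D\times[t_1,t_2])$.

A function $v$ on $\Omega_\infty$ has \emph{zero boundary values} if
\begin{equation}\label{zero}
	v\in L^p(0,\infty;W^{1,p}_0(\Omega))\quad\text{and}\quad
	\lim_{h\to0}\frac1h\int_0^h\!\!\int_\Omega v^2\dx\dt=0 .
\end{equation}
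Its \emph{energy} is $\E(v)=\int|\nabla v|^p\dz<\infty$. With $d(x)=\dist(x,\partial\Omega)$, Hardy's inequality on time slices (see e.g.\ \cite[Lemma 2.10]{MS}) gives
\begin{equation}\label{hardy}
	\int|v|^p\dz\le C\int|v/d|^p\dz\le C'\E(v).
\end{equation}

\subsection{The equation}
For $v$ locally in $L^p_tW^{1,p}_x$, let $\mu_v$ be the distribution
\begin{equation}\label{weak}
	\langle\mu_v,\varphi\rangle=\int\big(A(\nabla v)\cdot\nabla\varphi-v\,\partial_t\varphi\big)\dz,
	\qquad\varphi\in C_0^\infty(\Omega_\infty).
\end{equation}
The function $v$ is a \emph{weak solution} in an open set if $\mu_v=0$ there, and a \emph{weak supersolution} if $\mu_v\ge0$ there. These are local properties. A nonnegative distribution is a Radon measure, so $\mu_v$ is a measure for every weak supersolution.

\begin{definition}
A function $u:\Omega_\infty\to(-\infty,\infty]$ is \emph{superparabolic} if it is lower semicontinuous, is finite on a dense set, and has the following comparison property. Whenever $Q\Subset\Omega_\infty$ is a cylinder and $h\in C(\overline Q)$ is a weak solution in $Q$ with $h\le u$ on $\partial_pQ$, we have $h\le u$ in $Q$.
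\end{definition}

Constants are superparabolic. If $u$ is superparabolic and $c\in\R$, then so are $u+c$ and $\min\{u,c\}$, and the latter is locally bounded. We quote two standard theorems.

\begin{theorem}[\cite{KL,KKP}]\label{thm.super}
Locally bounded superparabolic functions are weak supersolutions. Continuous weak supersolutions are superparabolic.
\end{theorem}

\begin{theorem}[{\cite[Chapter V, Theorem 4.1]{DiBe}}]\label{thm.sup}
Let $u\ge0$ be a continuous weak solution in an open set $\Theta$, and let $N\Subset\Theta$. Then
\[
	\sup_N u\le C\Big(1+\int_\Theta u^p\dz\Big)^{1/2},\qquad C=C(n,p,N,\Theta).
\]
\end{theorem}

It will be convenient to allow sources of either sign.

\begin{definition}
A \emph{potential} is a bounded function $v\ge0$ with zero boundary values such that $\mu_v$ is a signed Radon measure with compact support in $\Omega_\infty$.
\end{definition}

\subsection{Obstacle problem}
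We use only continuous obstacles.

\begin{proposition}[{\cite{KKS}; \cite[Proposition 2.12, Lemmas 2.16 and 2.17]{MS}}]\label{prop.obst}
Let $\psi\ge0$ be continuous with compact support in $\Omega_\infty$. There is a smallest superparabolic function $R^\psi\ge\psi$. It is continuous, has zero boundary values, and is a weak solution both in $\{R^\psi>\psi\}$ and in $\Omega_\infty\setminus\supp\psi$.
\end{proposition}

The references work in $\Omega_T$ with $T<\infty$. The solutions for different $T$ agree, since each can be continued from any time on by the constant $\max\psi$. The integrability up to $t=\infty$ in \eqref{zero} follows from the usual energy inequality for weak solutions,
$\int_T^\infty\!\int_\Omega|\nabla R^\psi|^p\dx\dt\le\frac12\int_\Omega R^\psi(x,T)^2\dx$, valid when $\supp\psi\subset\Omega_T$.

By minimality, $R^\psi\le\max\psi$ and $R^\psi$ increases with $\psi$. Thus $R^\psi$ is a continuous potential, and its measure is nonnegative and supported in $\supp\psi\cap\{R^\psi=\psi\}$.

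\subsection{Capacity and capacitability}
We abbreviate $\capacity(E)=\capacity(E,\Omega_\infty)$. For $E\Subset\Omega_\infty$, call a potential $w$ \emph{admissible for $E$} if $w\le1$, $\mu_w\ge0$ and $\supp\mu_w\subset E$. Then \eqref{cap} reads
\[
	\capacity(E)=\sup\{\mu_w(\Omega_\infty):\ w\text{ is admissible for }E\}.
\]
Following \cite[Remark 2.10]{AS}, a Borel set $B\Subset\Omega_\infty$ is \emph{capacitable} if $\capacity(B)$ is the infimum of the capacities of its open neighborhoods. The capacity is monotone, so $B$ is capacitable and has zero capacity precisely when
\begin{equation}\label{null}
	\inf\{\capacity(U):\ B\subset U\Subset\Omega_\infty,\ U\text{ open}\}=0 .
\end{equation}

\section{Energy}\label{s.energy}

Let $\rho_\sigma$ be a standard even mollifier on $\R^{n+1}$. We write $f_\sigma=\rho_\sigma*f$, where $f$ is extended by zero outside $\Omega_\infty$.

\begin{lemma}\label{lem}
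Let $v$ and $w$ be potentials and let $\eps>0$. Then
\begin{gather}
	\E(v)=\lim_{\sigma\to0}\int v_\sigma\de\mu_v\le\|v\|_\infty\,\mu_v^+(\Omega_\infty),\label{self}\\
	\lim_{\sigma\to0}\Big(\int v_\sigma\de\mu_w+\int w_\sigma\de\mu_v\Big)\le\eps\,\E(v)+C_\eps\,\E(w),\label{mutual}
\end{gather}
where $C_\eps$ depends only on $\eps$ and $p$.
\end{lemma}

\begin{proof}
We show that the limit $L$ in \eqref{mutual} exists and that
\begin{equation}\label{identity}
	L=\int\big(A(\nabla w)\cdot\nabla v+A(\nabla v)\cdot\nabla w\big)\dz .
\end{equation}
Then \eqref{mutual} follows from Young's inequality in the form $ab^{p-1}+a^{p-1}b\le\eps a^p+C_\eps b^p$, and \eqref{self} follows by taking $w=v$.

Let $\zeta\in C_0^\infty(\Omega_\infty)$ be equal to $1$ near $\supp\mu_v\cup\supp\mu_w$. Test \eqref{weak} for $w$ with $\zeta(\zeta v)_\sigma$, test \eqref{weak} for $v$ with $\zeta(\zeta w)_\sigma$, and add. For small $\sigma$ these test functions agree with $v_\sigma$ and $w_\sigma$ on the supports of the measures. The two terms in which $\partial_t$ falls on the mollifier cancel, because $\partial_t\rho_\sigma$ is odd:
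\[
	\int\zeta w\,\big(\partial_t\rho_\sigma*(\zeta v)\big)\dz+\int\zeta v\,\big(\partial_t\rho_\sigma*(\zeta w)\big)\dz=0 .
\]
The remaining terms converge as $\sigma\to0$. Hence $L$ exists and
\begin{equation}\label{local}
	L=\int\big(A(\nabla w)\cdot\nabla(\zeta^2v)+A(\nabla v)\cdot\nabla(\zeta^2w)-vw\,\partial_t(\zeta^2)\big)\dz .
\end{equation}

It remains to remove the cutoff. For small $h>0$ take $\zeta=\chi(x)\theta(t)$ with $0\le\chi,\theta\le1$ as follows. The function $\chi\in C_0^\infty(\Omega)$ equals $1$ on $\{d\ge h\}$, and $|\nabla\chi|\le C/h$. The function $\theta\in C_0^\infty(0,1+1/h)$ equals $1$ on $[h,1/h]$, with $|\theta'|\le C/h$ to the left of this interval and $|\theta'|\le C$ to the right. Since $|v\nabla(\zeta^2)|\le C(v/d)1_{\{d<h\}}$, \eqref{hardy} gives $\nabla(\zeta^2v)\to\nabla v$ in $L^p$ as $h\to0$, and likewise for $w$. Moreover,
\[
	\int vw\,|\partial_t(\zeta^2)|\dz\le\frac Ch\int_0^h\!\!\int_\Omega(v^2+w^2)\dx\dt
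	+C\int_{1/h}^{1+1/h}\!\!\int_\Omega(v^2+w^2)\dx\dt .
\]
The first term tends to zero by \eqref{zero}. The second does so by H\"older's inequality, as $v,w\in L^p(\Omega_\infty)$. Thus \eqref{local} yields \eqref{identity}.
\end{proof}

For continuous potentials the mollifications converge uniformly on the supports of the measures, so the lemma holds with $v,w$ in place of $v_\sigma,w_\sigma$. We also note that \eqref{self} gives
\begin{equation}\label{adm}
	\E(w)\le\mu_w(\Omega_\infty)\le\capacity(E)\qquad\text{if $w$ is admissible for $E$.}
\end{equation}

\section{Polarity}\label{s.polar}

\begin{definition}[{\cite[Definition 3.1]{AS}}]\label{def.polar}
A Borel set $B\Subset\Omega_\infty$ is an \emph{interior polar set} if there are a superparabolic function $u$ in $\Omega_\infty$ and a number $\lambda>0$ such that $u=\infty$ on $B$ and $\{u>\lambda\}\Subset\Omega_\infty$.
\end{definition}

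The next two theorems together form the characterization of Avelin and Saari.

\begin{theorem}\label{thm.1}
Every interior polar set is capacitable and has zero capacity.
\end{theorem}

\begin{proof}
Let $B$, $u$ and $\lambda$ be as in Definition \ref{def.polar}. After replacing $u$ by $u-\lambda$, the closure $K$ of $\{u>0\}$ is a compact subset of $\Omega_\infty$. By Theorem \ref{thm.super}, $\nu_k=\mu_{\min\{u,k\}}$ is a nonnegative Radon measure for every $k\ge0$. Put $M=\nu_0(K)<\infty$.

Fix $k>0$ and let
\[
	v=\min\{u,k\}-\min\{u,0\}.
\]
Then $0\le v\le k$, and $v=0$ outside $K$. At almost every point one of $\nabla v$ and $\nabla\min\{u,0\}$ vanishes, so
$A(\nabla v)=A(\nabla\min\{u,k\})-A(\nabla\min\{u,0\})$.
Hence $\mu_v=\nu_k-\nu_0$ and $v$ is a potential. The measure $\mu_v$ is supported in $K$, and testing \eqref{weak} with a function equal to $1$ near $K$ shows that its total mass is zero. Therefore
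\[
	\mu_v^+(\Omega_\infty)=\mu_v^-(\Omega_\infty)\le M,\qquad\text{and}\qquad \E(v)\le kM
\]
by \eqref{self}.

The set $U_k=\{u>k\}\subset K$ is open and contains $B$. Let $w$ be admissible for $U_k$ and put $a=\mu_w(\Omega_\infty)$. For small $\sigma$ we have $v_\sigma=k$ on $\supp\mu_w$. Also $\int w_\sigma\de\mu_v\ge-M$, since $0\le w_\sigma\le1$. Thus \eqref{mutual} and \eqref{adm} give
\[
	ka-M\le\eps kM+C_\eps a .
\]
Taking the supremum over $w$, we obtain
\[
	\capacity(U_k)\le\frac{\eps k+1}{k-C_\eps}\,M\qquad\text{for }k>C_\eps .
\]
Letting first $k\to\infty$ and then $\eps\to0$ proves \eqref{null}.
\end{proof}

\begin{theorem}\label{thm.2}
Every capacitable Borel set $B\Subset\Omega_\infty$ of zero capacity is an interior polar set.
\end{theorem}

\begin{proof}
Fix a compact set $K\subset\Omega_\infty$ with $B$ in its interior, and let $\eps_j=2^{-j-1}$ for $j\ge1$. By \eqref{null} there are open sets $U_j$ such that
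\[
	B\subset U_j\subset K\quad\text{and}\quad C_{\eps_j}\capacity(U_j)\le\eps_j .
\]
For each $j$ choose nonnegative continuous functions $\varphi_{j,m}$, compactly supported in $U_j$, that increase to $1_{U_j}$ as $m\to\infty$. Define
\[
	\psi_m=\sum_{j=1}^m\varphi_{j,m},\qquad u_m=R^{\psi_m},\qquad w_{j,m}=R^{\varphi_{j,m}} .
\]
The functions $u_m$ increase to a limit $u$, and $u=\infty$ on $B$ because $\psi_m\to\infty$ there.

We first bound the energy of $u_m$. The potential $w_{j,m}$ is admissible for $U_j$, so \eqref{mutual} and \eqref{adm} give
\[
	\int\varphi_{j,m}\de\mu_{u_m}\le\int w_{j,m}\de\mu_{u_m}
	\le\eps_j\,\E(u_m)+C_{\eps_j}\capacity(U_j)\le\eps_j\big(\E(u_m)+1\big).
\]
Here we dropped the nonnegative term $\int u_m\de\mu_{w_{j,m}}$. Since $u_m=\psi_m$ on $\supp\mu_{u_m}$, using \eqref{self} and summing over $j$ yields
\[
	\E(u_m)=\int u_m\de\mu_{u_m}=\int\psi_m\de\mu_{u_m}\le\tfrac12\big(\E(u_m)+1\big).
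\]
As $\E(u_m)$ is finite, $\E(u_m)\le1$. By \eqref{hardy} the sequence $u_m$ is bounded in $L^p(\Omega_\infty)$.

It follows that $u$ is finite almost everywhere. Being an increasing limit of continuous functions, it is lower semicontinuous. It also inherits the comparison property. Indeed, let $h\in C(\overline Q)$ be a weak solution with $h\le u$ on $\partial_pQ$, and let $\delta>0$. By compactness $h-\delta\le u_m$ on $\partial_pQ$ for some $m$, whence $h-\delta\le u_m\le u$ in $Q$. Thus $u$ is superparabolic.

Finally we show that $u$ is bounded outside a compact set. Take an open set $G$ with $K\subset G\Subset\Omega_\infty$, and an open neighborhood $N\Subset\Omega_\infty\setminus K$ of $\partial G$. Each $u_m$ is a weak solution in $\Omega_\infty\setminus K$, so Theorem \ref{thm.sup} provides $\lambda>0$ such that $u_m\le\lambda$ in $N$ for all $m$. The function
\[
	\tilde u_m=\begin{cases}u_m&\text{in }G,\\ \min\{u_m,\lambda\}&\text{in }\Omega_\infty\setminus G\end{cases}
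\]
equals $u_m$ in $G\cup N$ and $\min\{u_m,\lambda\}$ in $\Omega_\infty\setminus\overline G$. These two open sets cover $\Omega_\infty$, so $\tilde u_m$ is a continuous weak supersolution, and hence superparabolic. It lies above $\psi_m$, which vanishes outside $G$. By minimality $u_m\le\tilde u_m\le\lambda$ outside $G$. Consequently $\{u>\lambda\}\subset G\Subset\Omega_\infty$.
\end{proof}

\begin{remark}
Neither proof uses that $B$ is a Borel set. For an arbitrary $B\Subset\Omega_\infty$, a function $u$ as in Definition \ref{def.polar} exists if and only if \eqref{null} holds.
\end{remark}

\end{document}
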